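\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\Vir}{\operatorname{Vir}}
\newcommand{\UU}{\operatorname{U}}
\newcommand{\hU}{\widehat{\operatorname{U}}}
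\newcommand{\calA}{\mathcal A}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\calU}{\mathcal U}
\newcommand{\calW}{\mathcal W}
\newcommand{\calH}{\mathcal H}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\vac}{\mathbf 1}
\newcommand{\oW}{\overline W}

\title[Closed ideals for Virasoro and $W$-algebras]{Completed enveloping algebras of simple universal principal $W$-algebras are topologically simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\calW^k(\g)$ be the universal principal $W$-algebra of a simple Lie algebra $\g$ at a noncritical level. We prove that its completed enveloping algebra has no nonzero proper closed ideal if and only if the vertex algebra $\calW^k(\g)$ is simple. In that case every nonzero module is faithful, even for infinite sums of products of modes.

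For the Virasoro algebra we determine the closed ideals at every central charge $c$. The completion of $\UU(\Vir)/(z-c)$ is topologically simple unless $c$ is the central charge of a minimal model, and then its nonzero closed ideals correspond to the subsets of the Kac table.

The proof compares two estimates for the number of vectors on which the generating fields have a pole of bounded order. A nonzero ideal makes these vectors scarce, while the collision of a vertex operator with the origin makes them abundant.
\end{abstract}
\maketitle

\section{Introduction}

This paper asks which operator identities can hold in a representation of the Virasoro algebra, or of a $W$-algebra, without holding in all representations of the same central charge. We work over $\CC$, and $\NN=\{0,1,2,\dots\}$.

The \emph{Virasoro algebra} $\Vir$ has a basis consisting of $L_m$ ($m\in\ZZ$) and a central element $z$, with
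\[
[L_m,L_n]=(m-n)L_{m+n}+\tfrac{m^3-m}{12}\,\delta_{m+n,0}\,z .
\]
Let $\calA_c=\UU(\Vir)/(z-c)$. This ring is not Noetherian \cite{SW14}, but it has few two-sided ideals. Its Verma modules are faithful by work of Wallach and Mathieu (see \cite{IS20}). Recently Pham and Tan \cite{PT26} proved the conjecture of Petukhov and Sierra \cite{PS23} that $\calA_c$ is simple for $c\ne0$. The corresponding theorem for affine Lie algebras is due to Biswal and Sierra \cite{BS25}.

These results concern finite sums of products of modes. The operators of conformal field theory, beginning with the modes of the normally ordered square of the stress tensor, are infinite sums. They lie in the completion
\[
\hA_c=\varprojlim_n\ \calA_c\Big/\sum_{m>n}\calA_cL_m ,
\]
which acts on every \emph{smooth} module, that is, on every module in which each vector is killed by $L_m$ for $m\gg0$. The passage to $\hA_c$ changes the ideal theory. For coprime integers $p,q\geq2$, put
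\[
c_{p,q}=1-\frac{6(p-q)^2}{pq},\qquad
\calH_{p,q}=\Big\{\frac{(iq-jp)^2-(p-q)^2}{4pq}\ \Big|\ 0<i<p,\ 0<j<q\Big\}.
\]
The set $\calH_{p,q}$ is the \emph{Kac table}, and it has $(p-1)(q-1)/2$ elements. Write $L(c,\lambda)$ for the simple module of highest weight $\lambda$. At $c=c_{p,q}$, the modes of a null field kill $L(c,\lambda)$ for all $\lambda\in\calH_{p,q}$. We show that these minimal models account for every nonzero proper closed ideal.

\begin{theorem}\label{thm:Vir}
Let $c\in\CC$.
\begin{enumerate}
\item If $c$ is not of the form $c_{p,q}$, then the only closed two-sided ideals of $\hA_c$ are $0$ and $\hA_c$.
\item If $c=c_{p,q}$, then
\[
S\longmapsto \bigcap_{\lambda\in S}\Ann_{\hA_c}L(c,\lambda)
\]
is a bijection from the subsets of $\calH_{p,q}$ to the nonzero closed two-sided ideals of $\hA_c$.
\end{enumerate}
\end{theorem}

Thus the exceptional value $0=c_{2,3}$ in the theorem of Pham and Tan is the first member of an infinite list. For example, $\calA_{1/2}$ is simple, whereas $\hA_{1/2}$ has exactly nine closed ideals.

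Part (1) is the rank one case of our main theorem. Let $\g$ be a finite-dimensional simple Lie algebra with dual Coxeter number $h^\vee$, and let $V=\calW^k(\g)$ be its universal principal $W$-algebra at level $k$. In rank at least two, the commutators of the generating modes involve infinite normally ordered sums. These modes therefore do not span a Lie algebra, and the natural associative algebra attached to $V$ is its \emph{completed enveloping algebra} $\hU(V)=\varprojlim_r\calU_r$. Here $\calU_r$ is the universal module generated by a vector on which the generating fields have poles of a prescribed order (Definition~\ref{def:U}). For $\g=\mathfrak{sl}_2$ we recover $\hA_c$, and every $c$ occurs.

\begin{theorem}\label{thm:main}
Let $V=\calW^k(\g)$ with $k\neq-h^\vee$. The following are equivalent.
\begin{enumerate}
\item The vertex algebra $V$ is simple.
\item The only closed two-sided ideals of $\hU(V)$ are $0$ and $\hU(V)$.
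\item Every nonzero $V$-module is faithful over $\hU(V)$.
\item For every nonzero $V$-module $M$ and all sufficiently large $r$, the homomorphisms $\calU_r\to M$ separate the points of $\calU_r$.
\end{enumerate}
\end{theorem}

Modules are not assumed to be graded or finitely generated. Condition (1) holds for every irrational $k$ (see \cite{AF19}). At the excluded level $k=-h^\vee$ the algebra $V$ is commutative.

The method of \cite{PT26} is an induction on the PBW order of an element of an ideal. An element of $\hU(V)$ generally has no finite order, since its images in the modules $\calU_r$ can have arbitrarily large orders. We use a dimension count instead, in three steps.

Let $W^1,\dots,W^\ell$ be the generating fields, of weights $\Delta_1,\dots,\Delta_\ell$. For a module $M$, let $M^{(r)}$ be the space of vectors killed by $W^i_m$ for all $i$ and all $m>r\Delta_i$. The first step turns an arbitrary relation on $M^{(r)}$ into a commutative one.

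\begin{theorem}\label{thm:reduction}
Let $k\ne-h^\vee$, let $M$ be a $\calW^k(\g)$-module, and let $r\geq1$. The $\ell(r+1)$ modes
\begin{equation}\label{eq:window}
W^i_m,\qquad 1\le i\le \ell,\quad r(\Delta_i-1)\le m\le r\Delta_i,
\end{equation}
preserve $M^{(r)}$ and commute on it. If the homomorphisms $\calU_r\to M$ do not separate points, then a nonzero polynomial in these modes kills $M^{(r)}$.
\end{theorem}

The sets of modes \eqref{eq:window} for $r$ and $r'$ are disjoint when $r'>2r$. Hence the relations at widely spaced values of $r$ are independent, and each of them lowers by one the growth exponent of a suitable subspace of $M^{(r)}$. If $M$ is not faithful, the total loss is unbounded. This is the second step (Proposition~\ref{prop:upper}).

The third step shows that the loss is bounded when $V$ is simple. We apply vertex operators $Y(\xi,x)$ to vectors of $M$ and let $x$ tend to $0$. Simplicity of $V$ guarantees that this produces many independent vectors of $M^{(r)}$ (Proposition~\ref{prop:collision}). The two estimates are incompatible.

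Theorem~\ref{thm:main} says that each nonzero representation determines all the others.

\begin{corollary}\label{cor:main}
Suppose that $V=\calW^k(\g)$ is simple, and let $M$ be a nonzero $V$-module. Then every cyclic $V$-module is a quotient of a $V$-module contained in a direct product of copies of $M$. Moreover, the center of $\hU(V)$ is $\CC$.
\end{corollary}
\begin{proof}
A cyclic module is a quotient of $\calU_r$ for all large $r$, so the first claim follows from Theorem~\ref{thm:main}(4). A central element commutes with $L_0$, so it multiplies the vacuum by a scalar. It then acts by that scalar on $V$, which is faithful.
\end{proof}

\textbf{Organization of the paper:} Section~\ref{sec:prelim} collects the commutation rules for modes and defines $\hU(V)$. Theorems~\ref{thm:reduction} and~\ref{thm:main} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:Vir} in Section~\ref{sec:minimal}. Section~\ref{sec:related} describes the earlier work on which the argument draws and the questions that remain.

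\section{Modes, truncations and the completed enveloping algebra}\label{sec:prelim}

In this section we state what we need about principal $W$-algebras and derive rules for reordering modes. We then introduce the spaces of vectors to be counted and the algebra $\hU(V)$.

A module always means a weak module over a vertex algebra. For $\xi$ homogeneous of weight $\wt\xi$ we write $Y(\xi,x)=\sum_m\xi_mx^{-m-\wt\xi}$, so that $\xi_m$ lowers weights by $m$. We also use the usual notation $Y(\xi,x)=\sum_n\xi_{(n)}x^{-n-1}$.

\subsection{Principal \texorpdfstring{$W$}{W}-algebras and their modes}

Fix $\g$ of rank $\ell$ and $k\neq-h^\vee$, and let $V=\calW^k(\g)$. Let $P_1,\dots,P_\ell$ be homogeneous generators of the polynomial invariants of the Weyl group, of degrees $\Delta_i\geq2$. They are algebraically independent, so their Jacobian determinant $\det(\partial_aP_i)$ is nonzero. Put
\[
\Delta=(\Delta_1,\dots,\Delta_\ell),\qquad D=\Delta_1+\dots+\Delta_\ell,\qquad h=\max_i\Delta_i .
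\]

For $r\geq-1$, consider the polynomial ring
\[
S_r=\CC[\,b^a_n\mid 1\le a\le\ell,\ n\le r\,],
\]
and write $b_n=(b^1_n,\dots,b^\ell_n)$. The rank $\ell$ Heisenberg algebra acts on $S_r$ as follows. The mode labelled $(a,n)$ acts by the sum of multiplication by $b^a_n$, present only if $n\le r$, and $n\,\partial/\partial b^a_{-n}$, present only if $n\geq1$. Then $\pi=S_{-1}$ is the Heisenberg vertex algebra, and each $S_r$ is a $\pi$-module. The \emph{degree} of an element of $S_r$ is its total degree as a polynomial, and its \emph{leading form} is its homogeneous component of highest degree.

The following is the only structural result about $V$ that we use. See \cite{FF90}, \cite[Chapter~15]{FBZ04} and \cite[Section~5]{Ara17}.

\begin{theorem}[Feigin--Frenkel]\label{thm:Miura}
The vertex algebra $V$ is conformal, and it is freely generated by elements $W^1,\dots,W^\ell$ of weights $\Delta_1,\dots,\Delta_\ell$. The Miura map embeds $V$ in $\pi$ as a graded vertex subalgebra, and the generators can be chosen so that $W^i$ has leading form $P_i(b_{-1})$.
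\end{theorem}

Consequently $W^i_m$ acts on $S_r$ as a locally finite sum of scalar multiples of operators
\begin{equation}\label{eq:terms}
b_{n_1}\cdots b_{n_p}\frac{\partial}{\partial b_{-l_1}}\cdots\frac{\partial}{\partial b_{-l_q}},\qquad
n_s\le r,\quad l_s\geq1,\quad p+q\le\Delta_i,\quad \sum n_s+\sum l_s=m,
\end{equation}
where we have omitted the upper indices. The terms with $p+q=\Delta_i$ are those coming from $P_i$. In particular $W^i_m$ raises degrees by at most $\Delta_i$. The part which raises them by exactly $\Delta_i$ is multiplication by the \emph{symbol} $\oW^i_m\in S_r$, defined by
\[
P_i\Big(\sum_{n\le r}b_nt^{-n}\Big)=\sum_{m\le r\Delta_i}\oW^i_mt^{-m}.
\]
We call $r\Delta_i-m$ the \emph{depth} of $\oW^i_m$.

\begin{lemma}\label{lem:symbols}
The symbols $\oW^i_m$, $m\le r\Delta_i$, are algebraically independent. If a polynomial in them lies in $\CC[b_{r-d},\dots,b_r]$, where $d\geq0$, then it involves only symbols of depth at most $d$.
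\end{lemma}
\begin{proof}
The $i$th symbol of depth $e$ lies in $\CC[b_{r-e},\dots,b_r]$, and its derivative with respect to $b^a_{r-e}$ is $(\partial_aP_i)(b_r)$. So the Jacobian matrix of the symbols of depth at most $e$ is block triangular with nonzero determinant. This proves independence. Now let $e$ be the largest depth occurring in a nonconstant polynomial in the symbols. By the chain rule, its gradient with respect to $b_{r-e}$ is a nonzero vector multiplied by the matrix $((\partial_aP_i)(b_r))$. It therefore depends on $b_{r-e}$.
\end{proof}

\begin{definition}
A \emph{word} is a product $u=W^{i_1}_{m_1}\cdots W^{i_p}_{m_p}$ with $p\geq0$, and its factors are its \emph{letters}. Its \emph{index} is $\sum m_s$ and its \emph{spin} is $\sum\Delta_{i_s}$. It is \emph{ordered} if the pairs $(m_s,i_s)$ weakly increase lexicographically.
\end{definition}

Free generation means that the ordered words in the letters $W^i_m$ with $m\le-\Delta_i$, applied to the vacuum $\vac$, form a basis of $V$. Thus the character of $V$ is
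\begin{equation}\label{eq:chV}
\ch V=\sum_j(\dim V_j)t^j=\prod_{i=1}^\ell\prod_{m\geq\Delta_i}(1-t^m)^{-1}.
\end{equation}

\begin{lemma}\label{lem:comm}
Let $v$ be a vector in a $V$-module.
\begin{enumerate}
\item If $\xi\in V_j$, then $\xi_mv$ is a finite linear combination of vectors $uv$, where $u$ is a word of index $m$ and spin at most $j$.
\item The vector $[W^i_m,W^j_n]v$ is a finite linear combination of vectors $uv$, where $u$ is a word of index $m+n$ and spin at most $\Delta_i+\Delta_j-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The field of a basis vector $u_0\vac$ is, up to a scalar, a normally ordered product of derivatives of generating fields. So its $m$th mode acts on $v$ as a finite combination of words of index $m$ having the same spin as $u_0$. This spin is at most the weight of $u_0\vac$, which gives (1).

The leading form of $u_0\vac$ in $\pi$ is the corresponding monomial in the symbols, and its degree is the spin of $u_0$. By Lemma~\ref{lem:symbols}, an element of $V$ of degree at most $d$ is therefore a combination of basis vectors of spin at most $d$. For $n\geq0$, every term \eqref{eq:terms} of $W^i_{(n)}$ on $\pi$ has $q\geq1$. Hence $W^i_{(n)}W^j$ has degree at most $\Delta_i+\Delta_j-2$. Now (2) follows from the commutator formula.
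\end{proof}

\subsection{Truncations}

For a module $M$ and $\tau\in\NN^\ell$, let
\[
M^\tau=\{v\in M\mid W^i_mv=0\text{ for all $i$ and all }m>\tau_i\},\qquad M^{(r)}=M^{r\Delta}.
\]
Then $M=\bigcup_rM^{(r)}$. For a subspace $N\subseteq M$ we put $N^\tau=N\cap M^\tau$ and $N^{(r)}=N\cap M^{(r)}$. Let $\epsilon_1,\dots,\epsilon_\ell$ be the standard basis of $\ZZ^\ell$.

\begin{lemma}\label{lem:straighten}
Let $v\in M^\tau$ and let $u$ be a word. Then $uv$ is a linear combination of vectors $u'v$, where $u'$ is an ordered word in the letters $W^i_m$ with $m\le\tau_i$, having the same index as $u$ and no larger spin.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:comm}(2), we may permute the letters of $u$ at the cost of words of the same index and smaller spin. If some letter has $m>\tau_i$, we move it to the right, where it kills $v$. Otherwise we put the letters in order. Induction on the spin completes the proof.
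\end{proof}

Since the commutators are nonlinear, the mode $W^i_{\tau_i}$ need not preserve $M^\tau$. The next definition singles out truncations for which it does.

\begin{definition}
For $u=W^{i_1}_{m_1}\cdots W^{i_p}_{m_p}$, put $\tau(u)=\sum\tau_{i_s}$. We call $\tau$ \emph{admissible} if, for all $i,j$, every word $u$ of spin at most $\Delta_i+\Delta_j-2$ satisfies $\tau(u)\le\tau_i+\tau_j$. We say that $\tau$ \emph{descends} to $\tau'$ if there is a sequence of admissible vectors from $\tau$ to $\tau'$ in which each step subtracts some $\epsilon_i$.
\end{definition}

The vector $r\Delta$ is admissible for all $r\in\NN$. If $\ell=1$, then every $\tau$ is admissible.

\begin{lemma}\label{lem:admissible}
Let $\tau$ be admissible.
\begin{enumerate}
\item A word $u$ of index greater than $\tau(u)$ kills $M^\tau$. In particular, if $\xi\in V_j$ and $m>rj$, then $\xi_m$ kills $M^{(r)}$.
\item If $\tau_i\geq1$, then $W^i_{\tau_i}$ preserves $M^\tau$, and its kernel on $M^\tau$ is $M^{\tau-\epsilon_i}$.
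\end{enumerate}
\end{lemma}
\begin{proof}
For (1), some letter $W^i_m$ of $u$ has $m>\tau_i$, and we move it to the right. The commutators contribute words $u'$ of the same index and smaller spin, and $\tau(u')\le\tau(u)$ by admissibility. These kill $M^\tau$ by induction. The second assertion follows from Lemma~\ref{lem:comm}(1).

For (2), let $v\in M^\tau$ and $n>\tau_j$. Then $W^j_nW^i_{\tau_i}v=[W^j_n,W^i_{\tau_i}]v$. The words $u$ in this commutator have index greater than $\tau_i+\tau_j\geq\tau(u)$, so they kill $v$. The description of the kernel is immediate.
\end{proof}

\begin{lemma}\label{lem:descend}
Let $s\geq h$.
\begin{enumerate}
\item If $r\geq s$, then $r\Delta$ descends to $s\Delta$.
\item If $r\geq2s+1$, then the vector $\sigma(r)$ with entries $r(\Delta_i-1)-1$ descends to $s\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that $\tau$ is admissible if there are $\alpha,\beta\in\NN$ with
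\begin{equation}\label{eq:box}
2\alpha-\beta\geq2h,\qquad \alpha\Delta_i-\beta\le\tau_i\le(\alpha+1)\Delta_i-\beta\quad\text{for all }i .
\end{equation}
Indeed, a nonempty word $u$ of spin at most $\Delta_i+\Delta_j-2$ then has
\[
\tau(u)\le(\alpha+1)(\Delta_i+\Delta_j-2)-\beta\le\tau_i+\tau_j+(\Delta_i+\Delta_j)-(2\alpha-\beta)\le\tau_i+\tau_j .
\]
Taking $\beta=0$, we see that every vector between $\alpha\Delta$ and $(\alpha+1)\Delta$ is admissible when $\alpha\geq h$. This gives (1).

For (2), let $\tau^\alpha$ have entries $\alpha(\Delta_i-2)+r-1$, so that $\tau^r=\sigma(r)$. If $2\alpha\geq r-1$, every vector between $\tau^\alpha$ and $\tau^{\alpha+1}$ satisfies \eqref{eq:box} with $\beta=2\alpha-r+1$. Hence $\sigma(r)$ descends to $\tau^\alpha$ for $\alpha=\lfloor r/2\rfloor$. If $r$ is odd, this vector is $\alpha\Delta$, and $\alpha\geq s$. If $r$ is even, it lies between $(\alpha-1)\Delta$ and $\alpha\Delta$, and $\alpha-1\geq s$. In both cases it descends to $s\Delta$.
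\end{proof}

\subsection{The completed enveloping algebra}

For $r\in\NN$ there is a module $\calU_r$, generated by a vector $1_r\in\calU_r^{(r)}$, such that every $v\in M^{(r)}$ is the image of $1_r$ under a unique homomorphism $\calU_r\to M$. To construct it, choose representatives of the isomorphism classes of pairs $(M,v)$ with $v\in M^{(r)}$ generating $M$. In the product of these modules, the vectors killed by $\xi_m$ for each $\xi$ and $m\gg0$ form a $V$-module. It contains the family of all the $v$ by Lemma~\ref{lem:admissible}(1), and $\calU_r$ is the submodule generated by this family.

\begin{definition}\label{def:U}
The \emph{completed enveloping algebra} of $V$ is $\hU(V)=\varprojlim_r\calU_r$, where the maps are the surjections $1_{r+1}\mapsto1_r$ and each $\calU_r$ is discrete.
\end{definition}

An element $(u_r)$ acts on any module by sending $v\in M^{(r)}$ to the image of $u_r$ under $1_r\mapsto v$. This identifies $\hU(V)$ with the algebra of endomorphisms of the forgetful functor from $V$-modules to vector spaces, and defines its product. It is the topological algebra attached to $V$ in \cite[Section~3.6]{BD04}. Its elements preserve submodules and commute with homomorphisms, and the annihilator of any module is a closed two-sided ideal. Conversely, if $I$ is a two-sided ideal, then its image in $\calU_r$ is the submodule $I\calU_r$. So if $I$ is closed, then
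\begin{equation}\label{eq:closed}
I=\bigcap_r\Ann(\calU_r/I\calU_r).
\end{equation}

\begin{notation}
For a module $M$, let $K_r(M)\subseteq\calU_r$ be the intersection of the kernels of all homomorphisms $\calU_r\to M$. It is stable under all endomorphisms of $\calU_r$. We call $M$ \emph{deficient} if $K_r(M)\neq0$ for infinitely many $r$.
\end{notation}

Submodules of a deficient module are deficient. A module which is not faithful is deficient, because a nonzero element of its annihilator has a nonzero image in $K_r(M)$ for all large $r$.

\section{Closed ideals for principal \texorpdfstring{$W$}{W}-algebras}\label{sec:main}

In this section we prove Theorem~\ref{thm:main} by showing that a simple $V$ has no nonzero deficient module. We first prove Theorem~\ref{thm:reduction} and deduce an upper bound for deficient modules. We then construct vectors that violate this bound. Simplicity of $V$ is not assumed until Section~\ref{subsec:proof}.

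\subsection{Reduction to commuting modes}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
By \eqref{eq:terms} we have $1\in S_r^{(r)}$, which gives a homomorphism $\calU_r\to S_r$. By Lemma~\ref{lem:straighten}, $\calU_r$ is spanned by the ordered words in the letters with $m\le r\Delta_i$, applied to $1_r$. The leading forms of their images are the distinct monomials in the symbols. By Lemma~\ref{lem:symbols} the map is therefore injective, and we regard $\calU_r$ as a subspace of $S_r$. The leading form of each nonzero element of $\calU_r$ is a polynomial in the symbols.

Let $T=\CC[b_0,\dots,b_r]\subseteq S_r^{(r)}$, and let $m\geq r(\Delta_i-1)$. In a term \eqref{eq:terms} of $W^i_m$ with $q=0$, all the $n_s$ are nonnegative, and the terms with $q\geq1$ kill $T$. So $W^i_m$ acts on $T$ as multiplication by $W^i_m1\in T$. It follows that the modes \eqref{eq:window} commute on $1_r$ and send it into $\calU_r^{(r)}$. By the universal property of $\calU_r$, they preserve $M^{(r)}$ and commute on it. Let $C_r$ be the polynomial ring in these modes, so that $C_r1_r\subseteq T$.

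Multiplication by an element of $T$ commutes with the Heisenberg action. Hence multiplication by $W^i_m1$ restricts to the endomorphism of $\calU_r$ sending $1_r$ to $W^i_m1_r$. For $j\geq1$ and $m=r(\Delta_i-1)+j$, the operator
\[
\delta^i_j(u)=W^i_mu-(W^i_m1)\cdot u
\]
therefore preserves both $\calU_r$ and $K_r(M)$. It is the sum of the terms \eqref{eq:terms} with $q\geq1$.

Give $b^a_n$ the auxiliary degree $\max(-n,0)$. A term of $\delta^i_j$ changes the auxiliary degree by
\[
\sum\max(-n_s,0)-\sum l_s=\sum\max(n_s,0)-m\le r(\Delta_i-1)-m<0 .
\]
So if $K_r(M)\neq0$, a nonzero element of $K_r(M)$ of least auxiliary degree is killed by all the $\delta^i_j$. It remains to show that any $u\in\calU_r$ killed by all the $\delta^i_j$ lies in $C_r1_r$. For then $Q1_r\in K_r(M)$ for some nonzero $Q\in C_r$, and this says that $Q$ kills $M^{(r)}$.

Let $\bar u$ be the leading form of such an element $u\ne0$. Suppose that $\bar u\notin T$, and let $j\geq1$ be the largest integer such that $\bar u$ involves some $b^a_{-j}$. The terms of $\delta^i_j$ raise the degree by at most $\Delta_i-2$, with equality only when $q=1$ and $p=\Delta_i-1$. In such a term $l_1\geq j$, and it kills $\bar u$ unless $l_1=j$, in which case every $n_s$ equals $r$. Thus the component of $\delta^i_j(u)$ of degree $\deg u+\Delta_i-2$ is
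\[
j\sum_a(\partial_aP_i)(b_r)\,\frac{\partial\bar u}{\partial b^a_{-j}} .
\]
This vanishes for all $i$. Since $\det(\partial_aP_i)\ne0$, we contradict the choice of $j$.

Hence $\bar u\in T$. By Lemma~\ref{lem:symbols}, $\bar u$ is a polynomial in the symbols of depth at most $r$, so it is the leading form of an element of $C_r1_r$. That element lies in $T$ and is killed by all the $\delta^i_j$. We subtract it from $u$ and conclude by induction on the degree.
\end{proof}

We will repeatedly use the following fact. If $f$ is an endomorphism of a finite-dimensional space $N$ with $f^{e}=0$, then $\dim N\le e\dim\ker f$.

Given an integer $r_1\geq h$, we call a mode $W^i_m$ \emph{high} if $m>r_1\Delta_i$.

\begin{proposition}\label{prop:upper}
Let $M$ be deficient, let $r_1\geq h$, and let $d\geq1$. There are an integer $r\geq r_1+h$ and a constant $C$ with the following property. Let $w\in\NN$, and let $N\subseteq M$ be a finite-dimensional subspace that is stable under the high modes and is killed by every product of $w+1$ high modes. Then
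\[
\dim N^{(r)}\le C\,(w+1)^{(r-r_1)D-d}\,\dim N^{(r_1)} .
\]
\end{proposition}
\begin{proof}
Choose $s_0=r_1$ and $s_1,\dots,s_d$ with $s_j\geq2s_{j-1}+1$ and $K_{s_j}(M)\neq0$. Put $r=s_d$. For consecutive terms $s<s'$ of this sequence, it suffices to prove
\begin{equation}\label{eq:onegain}
\dim N^{(s')}\le C'(w+1)^{(s'-s)D-1}\dim N^{(s)},
\end{equation}
with $C'$ independent of $N$ and $w$.

The ring $C_{s'}$ has $\nu=\ell(s'+1)$ variables. They are high modes, because $s'(\Delta_i-1)\geq s'\Delta_i/2>s\Delta_i$. Let $\mathfrak m$ be the ideal they generate, and let $Q\ne0$ be the polynomial supplied by Theorem~\ref{thm:reduction}. Then $N^{(s')}$ is a module over the ring
\[
R=C_{s'}/\big((Q)+\mathfrak m^{w+1}\big).
\]
This ring is local or zero. Since $Q\neq0$, we have $\dim R\le C'(w+1)^{\nu-1}$, where $C'$ depends only on $Q$ and $\nu$. The subspace of $N^{(s')}$ killed by $\mathfrak m$ is $N^{\sigma(s')}$. By Nakayama's lemma, the dual of $N^{(s')}$ is generated over $R$ by $\dim N^{\sigma(s')}$ elements. Thus
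\[
\dim N^{(s')}\le C'(w+1)^{\nu-1}\dim N^{\sigma(s')} .
\]

By Lemma~\ref{lem:descend}(2), $\sigma(s')$ descends to $s\Delta$, in $(s'-s)D-\nu$ steps. At a step from $\tau$ to $\tau-\epsilon_i$, the mode $W^i_{\tau_i}$ is high. By Lemma~\ref{lem:admissible}(2) it preserves $N^\tau$ with kernel $N^{\tau-\epsilon_i}$. Hence $\dim N^\tau\le(w+1)\dim N^{\tau-\epsilon_i}$, and \eqref{eq:onegain} follows.
\end{proof}

\subsection{Colliding a vertex operator with the origin}

We begin with a lower bound inside $V$. Since $V$ is conformal, its ideals are the same as its submodules, and they are graded. A subscript $\le w$ denotes the sum of the components of weight at most $w$.

\begin{lemma}\label{lem:growth}
Let $J$ be a nonzero ideal of $V$, and let $s\geq h$. Then $\dim J^{(s)}_{\le w}\geq w^{(s-1)D}$ for infinitely many $w$.
\end{lemma}
\begin{proof}
We evaluate characters at real $t\in(0,1)$, where they converge by \eqref{eq:chV}. For $\tau$ admissible, Lemma~\ref{lem:admissible}(2) gives $\ch J^\tau\le\ch J^{\tau-\epsilon_i}+t^{\tau_i}\ch J^\tau$. We descend from $r\Delta$ to $s\Delta$ and let $r\to\infty$, obtaining
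\[
\ch J\le\ch J^{(s)}\prod_i\prod_{m>s\Delta_i}(1-t^m)^{-1}.
\]
Choose $0\ne a\in J$ of weight $e$. The ordered words in the letters with $m\le-\Delta_i$, applied to $a$, are linearly independent, as their leading forms in $\pi$ show. So $\ch J\geq t^e\ch V$, and therefore
\[
\ch J^{(s)}\geq t^e\prod_i\prod_{m=\Delta_i}^{s\Delta_i}(1-t^m)^{-1}.
\]
The right side has a pole of order $(s-1)D+\ell$ at $t=1$. If the lemma were false, then $\ch J^{(s)}=(1-t)\sum_w\dim J^{(s)}_{\le w}\,t^w$ would be $O((1-t)^{-(s-1)D})$ as $t\to1$.
\end{proof}

An arbitrary module has no grading, so we use a filtration in its place.

\begin{notation}\label{not:filtration}
Let $M$ be generated by a vector $v_0\neq0$. Choose $r_0\geq h$ with $v_0\in M^{(r_0-1)}$, and put $r_1=r_0+1$. High modes are defined with respect to this $r_1$. The \emph{size} of a word is $r_0$ times its spin, minus its index. Let
\begin{align*}
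F_n&=\operatorname{span}\{uv_0\mid u\text{ a word of size at most }n\},\\
N(n,w)&=\{y\in F_n\mid \text{every product of $w+1$ high modes kills }y\}.
\end{align*}
\end{notation}

\begin{lemma}\label{lem:filtration}
In Notation~\ref{not:filtration}, the following hold for $n\in\NN$.
\begin{enumerate}
\item We have $F_{-1}=0$, and there is a constant $C_0$ with $\dim F_n\le\exp(C_0\sqrt n)$.
\item If $\xi\in V_j$, then $\xi_mF_n\subseteq F_{n+r_0j-m}$. In particular, $N(n,w)$ is stable under the high modes.
\item We have $\dim F_n^{(r_1)}\le(n+1)^D\dim F_n^{(r_0)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:straighten}, $F_n$ is spanned by ordered words of size at most $n$ in the letters with $m\le(r_0-1)\Delta_i$, applied to $v_0$. These letters have positive size, and at most $\ell$ of them have any given size. So (1) follows from the standard bound for the number of $\ell$-colored partitions. Part (2) follows from Lemma~\ref{lem:comm}(1).

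For (3), we descend from $r_1\Delta$ to $r_0\Delta$ in $D$ steps. At each step the mode $W^i_{\tau_i}$ has negative size. It preserves $F_n^\tau$, its $(n+1)$st power vanishes there, and its kernel is $F_n^{\tau-\epsilon_i}$.
\end{proof}

Define a $\CC[x^{\pm1}]$-linear map
\[
\Phi\colon V\otimes M^{(r_0)}[x^{\pm1}]\longrightarrow M((x)),\qquad
\Phi(\xi\otimes v)=x^{\wt\xi}\,Y(\xi,x)v=\sum_m\xi_mv\,x^{-m},
\]
for homogeneous $\xi$. The next lemma transfers the action of a mode from $M$ to the factor $V$.

\begin{lemma}\label{lem:transfer}
For $m>r_0\Delta_i$, put
\[
A^i_m=\Res_t\,t^{r_1\Delta_i}(t-x)^{m-r_0\Delta_i-1}Y(W^i,t),\qquad
\widetilde W^i_m=\sum_{s\geq0}\binom{r_1\Delta_i}{s}W^i_{m-r_1\Delta_i+s}.
\]
Then $A^i_m$ is a polynomial in $x$ with constant term $W^i_m$, and
\[
A^i_m\,\Phi(\zeta)=x^m\,\Phi(\widetilde W^i_m\zeta)
\]
for all $\zeta$, where $\widetilde W^i_m$ acts on the factor $V$.
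\end{lemma}
\begin{proof}
Put $j=m-r_0\Delta_i-1$. Since $W^i_n=\Res_tt^{n+\Delta_i-1}Y(W^i,t)$, we have
\[
A^i_m=\sum_{s=0}^j\binom js(-x)^sW^i_{m-s}.
\]
This proves the first claim and shows that $A^i_m$ kills $M^{(r_0)}$. Expanding $t^{r_1\Delta_i}(t-x)^j$ in powers of $t-x$, the commutator formula gives
\[
[A^i_m,Y(\xi,x)]=\sum_{s\geq0}\binom{r_1\Delta_i}{s}x^{r_1\Delta_i-s}\,Y(W^i_{(j+s)}\xi,x).
\]
Here $W^i_{(j+s)}=W^i_\mu$ with $\mu=m-r_1\Delta_i+s$. Finally, $x^{\wt\xi}Y(W^i_\mu\xi,x)v=x^\mu\Phi(W^i_\mu\xi\otimes v)$, and $(r_1\Delta_i-s)+\mu=m$.
\end{proof}

We state the lower bound for an ideal $J$ so that it can be used again in Section~\ref{sec:minimal}. The case needed for Theorem~\ref{thm:main} is $J=V$, $a=\vac$ and $e=0$, in which hypothesis \eqref{eq:order} holds because $\Phi(\vac\otimes y)=y$.

\begin{proposition}\label{prop:collision}
Use Notation~\ref{not:filtration}. Let $J\subseteq V$ be a simple submodule whose lowest weight space is spanned by a vector $a$. Let $B\subseteq F_n^{(r_0)}$ be a subspace and $e\in\NN$, and suppose that for $y\in B[x^{\pm1}]$,
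\begin{equation}\label{eq:order}
\Phi(a\otimes y)\in M[[x]]\quad\Longrightarrow\quad y\in x^{-e}B[x].
\end{equation}
Put $\kappa=e+1+r_1h+r_0$ and $\theta(w)=2\kappa(w+1)^2$. Then for all $r\geq r_1$ and $w\in\NN$,
\[
\dim N(n+\theta(w),w)^{(r)}\ \geq\ \dim B\cdot\dim J^{(r-r_1)}_{\le w}.
\]
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:admissible}(1) and~\ref{lem:filtration}(2),
\begin{equation}\label{eq:coefficients}
\Phi(V_{\le w}\otimes B)\subseteq\prod_{j\geq-r_0w}F_{n+r_0w+j}\,x^j .
\end{equation}

We first note that the words with all letters of positive index, and of total index $j-\wt a$, separate the points of $J_j$. Indeed, suppose that a nonzero homogeneous vector of $J$ is killed by all letters of positive index. By Lemma~\ref{lem:straighten}, it generates a submodule containing no smaller weights. As $J$ is simple, the vector is a multiple of $a$. So every other nonzero homogeneous vector can be lowered by some letter to a nonzero vector, and we repeat this until we reach $\CC a$.

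\emph{Claim.} If $\zeta\in J_{\le w}\otimes B[x^{\pm1}]$ and $\Phi(\zeta)\in M[[x]]$, then $\zeta$ has a pole of order at most $\kappa(w+1)^2$ at $x=0$.

Suppose more generally that $\Phi(\zeta)$ has a pole of order at most $d\geq0$. Let $\zeta_j$ be the nonzero component of $\zeta$ of greatest weight $j$ in $J$. Let $u=W^{i_1}_{\mu_1}\cdots W^{i_p}_{\mu_p}$, with all $\mu_s\geq1$ and $\sum\mu_s=j-\wt a$, and put $m_s=\mu_s+r_1\Delta_{i_s}$. Since $J$ has no weights below $\wt a$,
\[
\widetilde W^{i_1}_{m_1}\cdots\widetilde W^{i_p}_{m_p}\zeta=u\zeta_j\in a\otimes B[x^{\pm1}].
\]
We have $p\le w$, so $\sum m_s\le(1+r_1h)w$. By Lemma~\ref{lem:transfer} and \eqref{eq:order}, $u\zeta_j$ has a pole of order at most $d+e+(1+r_1h)w$. The words $u$ separate the points of $J_j$, so the same bound holds for $\zeta_j$. By \eqref{eq:coefficients}, $\Phi(\zeta-\zeta_j)$ then has a pole of order at most $d+\kappa(w+1)$. Starting with $d=0$ and removing the at most $w+1$ components of $\zeta$ in turn, we obtain the claim.

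Now let $E=J^{(r-r_1)}_{\le w}\otimes B$ and
\[
\Lambda=\{\zeta\in E[x^{\pm1}]\mid\Phi(\zeta)\in M[[x]]\}.
\]
By \eqref{eq:coefficients} and the claim,
\[
x^{r_0w}E[x]\subseteq\Lambda\subseteq x^{-\kappa(w+1)^2}E[x].
\]
So $\Lambda$ is a free $\CC[x]$-module of rank $\dim E$. The map sending $\zeta\in\Lambda$ to the constant term $y$ of $\Phi(\zeta)$ has kernel $x\Lambda$. Its image therefore has dimension $\dim E$, and it lies in $F_{n+\theta(w)}$ by \eqref{eq:coefficients}.

If $m>r\Delta_i$, then $\widetilde W^i_m$ kills $J^{(r-r_1)}$. Hence $A^i_m\Phi(\zeta)=0$, and taking constant terms gives $W^i_my=0$. If $W^i_m$ is high, then $\widetilde W^i_m$ lowers weights by at least one, so any product of $w+1$ such operators kills $V_{\le w}$. Taking constant terms again, we see that every product of $w+1$ high modes kills $y$. Thus $y\in N(n+\theta(w),w)^{(r)}$.
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:proof}

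\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1)$\Rightarrow$(4). Let $V$ be simple, and suppose that there is a nonzero deficient module $M$. We may assume that $M$ is cyclic and use Notation~\ref{not:filtration}. Put $g(n)=\dim F_n^{(r_0)}$, so that $g(n)\geq1$ for $n\in\NN$.

Apply Proposition~\ref{prop:upper} with $d=5D+1$ to obtain $r$ and $C$. We also apply Proposition~\ref{prop:collision} with $J=V$, $a=\vac$, $e=0$ and $B=F_n^{(r_0)}$, and we abbreviate $\theta(w)$ to $\theta$. By Lemmas~\ref{lem:growth} and~\ref{lem:filtration}, there are infinitely many $w$ such that, for all $n\in\NN$,
\begin{equation}\label{eq:compare}
\begin{aligned}
g(n)\,w^{(r-r_1-1)D}&\le\dim N(n+\theta,w)^{(r)}\\
&\le C(w+1)^{(r-r_1)D-d}\,(n+\theta+1)^D\,g(n+\theta).
\end{aligned}
\end{equation}

It remains to choose $n$. If $g((i+1)\theta)>2g(i\theta)$ for all $0\le i<K$, then Lemma~\ref{lem:filtration}(1) gives $2^K\le\exp(C_0\sqrt{K\theta})$, so $K\le C_0^2\theta/(\log2)^2$. Hence for each $w$ there is an integer $n=O(\theta^2)=O(w^4)$ with $g(n+\theta)\le2g(n)$. For this $n$, \eqref{eq:compare} gives $w^{d-D}=O(w^{4D})$ along an infinite set of $w$. This is impossible, since $d-D=4D+1$.

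(4)$\Rightarrow$(3). A module which is not faithful is deficient.

(3)$\Rightarrow$(2). If $I$ is a proper closed ideal, then by \eqref{eq:closed} some $\calU_r/I\calU_r$ is nonzero. This module is killed by $I$, so $I=0$.

(2)$\Rightarrow$(1). Let $J$ be a nonzero proper ideal of $V$, and let $0\ne a\in J$. The annihilator of $V/J$ is a proper closed ideal containing $a_{(-1)}$. It is nonzero because $a_{(-1)}\vac=a$.
\end{proof}

\section{The Virasoro algebra at the minimal central charges}\label{sec:minimal}

In this section we prove Theorem~\ref{thm:Vir}. For $\g=\mathfrak{sl}_2$, the algebra $V$ is the universal Virasoro vertex algebra of central charge $c=13-6(k+2)-6(k+2)^{-1}$. Its modules are the smooth $\calA_c$-modules. We have $\ell=1$ and $D=h=2$, and we may take $W^1_m=L_m$. For $n\in\NN$, put
\[
X_n=\calA_c\Big/\sum_{m>n}\calA_cL_m .
\]
Then $\calU_r=X_{2r}$ and $\hU(V)=\hA_c$. Truncations are now integers, so $M^n$ is the space of vectors killed by $L_m$ for all $m>n$.

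We use the following published results.
\begin{enumerate}[label=\textup{(V\arabic*)}]
\item\label{V1} The vertex algebra $V$ is simple unless $c=c_{p,q}$. If $c=c_{p,q}$, it has exactly one nonzero proper ideal $J$, and $J$ is a simple highest weight module \cite{FFu90,IK11}.
\item\label{V2} If $c=c_{p,q}$, the simple $V/J$-modules are the $L(c,\lambda)$ with $\lambda\in\calH_{p,q}$ \cite{Wan93}. Every weak $V/J$-module is a direct sum of these \cite{DLM97}.
\item\label{V3} Let $s\geq1$, and let $\psi$ be a character of the Lie algebra spanned by the $L_m$ with $m\geq s$. If $\psi(L_{2s-1})\ne0$ or $\psi(L_{2s})\neq0$, then the $\calA_c$-module induced from $\psi$ is simple \cite{LGZ11}.
\end{enumerate}

Part (1) of Theorem~\ref{thm:Vir} follows from Theorem~\ref{thm:main} and \ref{V1}. For the rest of the section, let $c=c_{p,q}$ and let $a$ span the lowest weight space of $J$. We will show that a module killed by a nonzero ideal of $\hA_c$ is a $V/J$-module.

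\begin{lemma}\label{lem:outside}
If $\lambda\notin\calH_{p,q}$, then $L(c,\lambda)$ is faithful over $\hA_c$.
\end{lemma}
\begin{proof}
Let $M=L(c,\lambda)$, and use Notation~\ref{not:filtration} with $v_0$ a highest weight vector. By \ref{V2}, the field $Y(a,x)$ is nonzero on $M$. By locality the vectors it kills form a submodule, so $Y(a,x)v_0\neq0$. Thus \eqref{eq:order} holds for $B=\CC v_0\subseteq F_0^{(r_0)}$ and some $e$.

Let $G_n$ be the sum of the weight spaces of $M$ of weights $\lambda,\dots,\lambda+n$, so that $F_n\subseteq G_n$. For $m\geq1$, the operator $L_m$ preserves $G_n\cap M^m$, its kernel there is $G_n\cap M^{m-1}$, and $L_m^{n+1}$ kills $G_n$. Since $M^0=\CC v_0$, we get $\dim F_n^{(r_1)}\le(n+1)^{2r_1}$.

Suppose that $M$ is deficient, and apply Proposition~\ref{prop:upper} with $d=4r_1+3$. By Proposition~\ref{prop:collision} and Lemma~\ref{lem:growth}, for infinitely many $w$ we have
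\[
w^{2(r-r_1-1)}\le\dim N(\theta(w),w)^{(r)}\le C(w+1)^{2(r-r_1)-d}\,(\theta(w)+1)^{2r_1}.
\]
As $\theta(w)=O(w^2)$, this is false for large $w$.
\end{proof}

\begin{lemma}\label{lem:nilpotent}
Let $I$ be a nonzero two-sided ideal of $\hA_c$, and let $n\geq1$. Some power of $L_n$ kills $M^n$ for every module $M$ with $IM=0$.
\end{lemma}
\begin{proof}
Put $s=\lceil n/2\rceil$. The polynomial ring $R=\CC[L_s,\dots,L_n]$ acts on $X_n$ by right multiplication, and $X_n$ is free over $R$ by the PBW theorem. This action is by module endomorphisms, so it passes to $\overline X=X_n/IX_n$. Let $\mathfrak a\subseteq R$ be the annihilator of the generator of $\overline X$, which is also the annihilator of $\overline X$. It suffices to show that $\mathfrak a$ contains a power of $L_n$.

Right multiplication by $L_0$ is also an endomorphism of $X_n$. So $\mathfrak a$ is stable under $\operatorname{ad}L_0$, and it is homogeneous when $L_m$ is given degree $m$. Suppose that some minimal prime $\mathfrak p$ over $\mathfrak a$ does not contain $L_n$. Then $\mathfrak p$ is homogeneous, so it lies in $\mathfrak m=(L_s,\dots,L_n)$. Let $K$ be the fraction field of $R/\mathfrak p$. The localization $\overline X_{\mathfrak p}$ is nonzero and is killed by a power of $\mathfrak p$. Hence $\overline X\otimes_RK\neq0$.

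On the other hand, $X_n\otimes_RK$ is the module over $K$ induced from a character $\psi$ with $\psi(L_n)\neq0$, where $n\in\{2s-1,2s\}$. It is simple by \ref{V3}. That result applies over $K$ because $c$ is rational and the algebraic closure of $K$ is isomorphic to $\CC$ as a field. So $IX_n$ maps to zero in $X_n\otimes_RK$, and freeness gives $IX_n\subseteq X_n\mathfrak p\subseteq X_n\mathfrak m$.

Thus $I$ kills $X_n/X_n\mathfrak m=X_{s-1}$. Every $L(c,\lambda)$ is a quotient of $X_{s-1}$, so this contradicts Lemma~\ref{lem:outside}.
\end{proof}

\begin{proposition}\label{prop:killed}
If a module $M$ is killed by a nonzero two-sided ideal $I$ of $\hA_c$, then $M$ is a $V/J$-module.
\end{proposition}
\begin{proof}
The submodule $IX_0$ of $X_0$ is stable under left and right multiplication by $L_0$, so it is graded by $\operatorname{ad}L_0$. Its degree zero part is an ideal $(f)$ of $\CC[L_0]$. If $f=0$, then $IX_0$ has proper image in every Verma module $X_0/X_0(L_0-\lambda)$, and $I$ kills every $L(c,\lambda)$. By Lemma~\ref{lem:outside}, we conclude that $f\neq0$.

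Let $M'$ be any nonzero module killed by $I$. Applying Lemma~\ref{lem:nilpotent} for decreasing $n$, we find that $(M')^0\neq0$. This space is stable under $L_0$ and killed by $f(L_0)$. Choose an $L_0$-eigenvector in it whose eigenvalue $\lambda$ has the greatest possible real part. It generates a highest weight module with no singular vectors of greater weight, which is therefore $L(c,\lambda)$. By Lemma~\ref{lem:outside} we have $\lambda\in\calH_{p,q}$. So $M'$ has a nonzero submodule on which $J$ acts by zero.

Let $M_1$ be the largest submodule of $M$ on which $J$ acts by zero, and suppose that $M_1\neq M$. Then $J$ acts by zero on some nonzero submodule $M_2/M_1$ of $M/M_1$. Any product of two modes of $a$ kills $M_2$, so the field of $a_{(-1)}a$ vanishes on $M_2$. The element $a_{(-1)}a\in J$ is nonzero, since its leading form in $\pi$ is the square of that of $a$. The elements of $V$ whose fields vanish on $M_2$ form an ideal, which must then contain $J$. This contradicts the maximality of $M_1$.
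\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Vir}\textup{(2)}]
Write $I_S$ for the ideal attached to $S\subseteq\calH_{p,q}$, with $I_\emptyset=\hA_c$. It is closed, and it is nonzero because it contains $a_{(-1)}$.

Let $I$ be a nonzero closed ideal. By Proposition~\ref{prop:killed} and \ref{V2}, each $\calU_r/I\calU_r$ is a direct sum of modules $L(c,\lambda)$ with $\lambda\in\calH_{p,q}$. By \eqref{eq:closed}, we have $I=I_S$, where $S$ is the set of weights that occur for some $r$.

For injectivity, let $J\calU_r$ be the submodule spanned by the images of the modes of $J$. The transition maps between these submodules are surjective, so $\hA_c$ maps onto $\varprojlim\calU_r/J\calU_r$. This limit is the endomorphism algebra of the forgetful functor on $V/J$-modules. By \ref{V2} it contains the projection onto the $L(c,\lambda)$-isotypic component, for each $\lambda\in\calH_{p,q}$. A lift of that projection to $\hA_c$ lies in $I_S$ if and only if $\lambda\notin S$. Hence $I_S$ determines $S$.
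\end{proof}

\section{Related and future work}\label{sec:related}

\subsection{Relation to earlier work}

Theorem~\ref{thm:Vir} does not use the theorem of Pham and Tan \cite{PT26}, and it does not formally imply it, since a proper ideal of $\calA_c$ could a priori be dense in $\hA_c$. Their argument applies standard polynomials to an element of finite order. Standard polynomials also govern the ideals at $c=0$, by work of Petukhov \cite{Pet26}. Triviality of the center of a completed enveloping algebra is classical for affine Lie algebras at noncritical level \cite[Section~4.3]{Fre07}. Our completion should be distinguished from the degreewise completion of Frenkel and Zhu \cite{FZ92}, which is adapted to positive energy modules.

Several steps in our proof are modeled on known constructions. Modules similar to $\calU_r$ appear in Raskin's work on $W$-algebras \cite{Ras21}. The elimination of variables in Theorem~\ref{thm:reduction} is in the spirit of Kashiwara's lemma, and of the leading term arguments for Virasoro modules in \cite{LGZ11,MZ14}. Lemma~\ref{lem:transfer} is a form of the Ward identity behind propagation of vacua \cite{TUY89}. Collisions of vertex operators are used to construct irregular vectors in \cite{GT12}, and the passage to a limit of the same dimension underlies the fusion product of Feigin and Loktev \cite{FL99}. The choice of $n$ in Section~\ref{subsec:proof} is the usual F{\o}lner argument for subexponential growth.

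\subsection{Future work}

We have determined the closed ideals at a non-simple level only for $\g=\mathfrak{sl}_2$. Proposition~\ref{prop:killed} suggests the general answer.

\begin{conjecture}
For $k\ne-h^\vee$, every nonzero closed two-sided ideal of $\hU(\calW^k(\g))$ contains all modes of a nonzero ideal of $\calW^k(\g)$.
\end{conjecture}

Proposition~\ref{prop:upper} holds at all these levels. The difficulty is to control the constant $e$ in \eqref{eq:order} as $B$ grows, when $a$ is not the vacuum.

Our results also leave open the case of non-principal $W$-algebras. These may have generators of weight one, and then the sets of modes \eqref{eq:window} overlap for all $r$. Finally, we have treated only closed ideals. We do not know whether $\hU(V)$ is simple as an abstract ring when $V$ is simple.

\end{document}
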